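\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\qed}{\hfill$\Box$}

\title{\bf Stochastic differential equations with non-Lipschitz coefficients: a short proof of the Fang--Zhang theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fang and Zhang on well-posedness and large deviations for stochastic differential equations with log-Lipschitz coefficients. It rests on one application of It\^o's formula, one integration by parts and Schilder's theorem.
\end{abstract}

\section{Introduction}

Throughout, $\sigma:\R^d\to\R^d\otimes\R^m$ and $b:\R^d\to\R^d$ are continuous and $W$ is an $m$-dimensional Brownian motion. Fang and Zhang [FZ] studied the It\^o equation
\begin{equation}\label{sde}
dX_t=\sigma(X_t)\,dW_t+b(X_t)\,dt,\qquad X_0=x_0,
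\end{equation}
and its small noise version
\begin{equation}\label{sdeeps}
dX^\ep_t=\sqrt\ep\,\sigma(X^\ep_t)\,dW_t+b(X^\ep_t)\,dt,\qquad X^\ep_0=x_0,
\end{equation}
under the hypotheses
\[
\|\sigma(x)-\sigma(y)\|^2\le C|x-y|^2\log\frac1{|x-y|},\qquad
|b(x)-b(y)|\le C|x-y|\log\frac1{|x-y|},\tag{H1}
\]
\[
\|\sigma(x)\|^2\le C(|x|^2\log|x|+1),\qquad |b(x)|\le C(|x|\log|x|+1).\tag{H2}
\]
Here $\|\cdot\|$ is the Hilbert--Schmidt norm. We need (H1) only for small $|x-y|$, and (H2) only for large $|x|$. Their main result is that (\ref{sdeeps}) has a unique global strong solution, which obeys a large deviation principle of Freidlin--Wentzell type. For non-explosion and uniqueness they allow more general functions in place of the logarithm. We prove all three statements (Theorems 3.1, 3.2 and 4.1 of [FZ]) in their full generality.

The proof of the large deviation principle in [FZ], extended by Hu and Lan [HL], compares the solution with its Euler scheme at the exponential scale. It then treats the Euler scheme of the controlled equation, and finally removes a truncation of the coefficients. A second proof uses the weak convergence method; see Ren and Zhang [RZ], and [CF], [WYZZ] for more general equations. It starts from the variational representation of [BD], and requires the study of an equation with random controls and of the weak continuity of the controlled flow. A third route, classical for locally Lipschitz coefficients, is due to Azencott [A] (see also [P], [BC]). One shows that $X^\ep$ is very unlikely to be far from the controlled path $F(g)$ while $\sqrt\ep W$ is close to the control $g$. This is usually done by time discretization when $g=0$, followed by Girsanov's theorem for general $g$.

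We take the third route, but prove Azencott's inequality directly. The idea is to choose a smooth deterministic function $h$ close to $\sigma(F(g))$, and to subtract from $X^\ep-F(g)$ the process
\[
U_t=\sqrt\ep\int_0^t h\,dW-\int_0^t\sigma(F(g))\,dg .
\]
Integration by parts shows that $U$ is small whenever $\sqrt\ep W$ is close to $g$. In the remainder the control term has cancelled, and the estimate that gives pathwise uniqueness applies to it. There is no discretization, change of measure, variational formula or tightness argument. Since we only look at a tube around one path, there is no truncation either. The continuity of $F$ on level sets, which is usually proved separately, follows from the same inequality.

Several ingredients are borrowed. The test function of Lemma 3.1 is, up to normalization, that of [FZ], with the second derivative handled by monotonicity as in [HL]. The covering argument of Section 6 is Azencott's. Approximating an integrand by one of finite variation is a familiar device in large deviations; see for instance [G]. Our contribution is the proof of Proposition 5.1, which we have not found in the literature, and the shortening that results from it.

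Section 2 puts the hypotheses in a convenient form and solves the controlled equation. Section 3 contains the basic estimate, non-explosion and pathwise uniqueness. The large deviation principle is stated in Section 4 and proved in Sections 5 and 6.

\section{Ordinary differential equations}

Call a function $\gamma:\,]0,\infty[\,\to\,]0,\infty[$ a {\it gauge} if it is $C^1$ and $\gamma'\ge1$. A gauge is increasing and satisfies $\gamma(s)\ge s$. We put $\gamma(0)=0$. We shall work with two conditions.

\medskip
\noindent{\bf (A)}\quad There are $\delta>0$ and a gauge $\gamma$ with $\int_0^1 ds/\gamma(s)=\infty$ such that, for $|x-y|\le\delta$,
\[
2\langle x-y,b(x)-b(y)\rangle\le\gamma(|x-y|^2),\qquad \|\sigma(x)-\sigma(y)\|^2\le\gamma(|x-y|^2).
\]
\noindent{\bf (B)}\quad There is a gauge $\Gamma$ with $\int_1^\infty ds/\Gamma(s)=\infty$ such that, for all $x$,
\[
2\langle x,b(x)\rangle\le\Gamma(1+|x|^2),\qquad \|\sigma(x)\|^2\le\Gamma(1+|x|^2).
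\]

\noindent{\bf Remark 2.1}\quad These conditions follow from those of [FZ]. We may take $C\ge1$.

(a) Theorem 3.2 of [FZ] assumes, for $|x-y|<1$,
\[
\|\sigma(x)-\sigma(y)\|^2\le C|x-y|^2r(|x-y|^2),\qquad |b(x)-b(y)|\le C|x-y|\,r(|x-y|^2),
\]
where $r$ is $C^1$, $\int_{0+}ds/(sr(s))=\infty$, and $r(s)\to\infty$, $sr'(s)/r(s)\to0$ as $s\to0$. Then $(sr(s))'\to\infty$ as $s\to0$. So (A) holds for small $\delta$, with $\gamma(s)=2Csr(s)$ on $]0,\delta^2]$, continued along its tangent line. The choice $r(s)=\log(1/s)$ covers (H1).

(b) Theorem 3.1 of [FZ] assumes, for $|x|\ge1$,
\[
\|\sigma(x)\|^2\le C(|x|^2r(|x|^2)+1),\qquad |b(x)|\le C(|x|\,r(|x|^2)+1),
\]
where $r\ge0$ is $C^1$, $\int_1^\infty ds/(sr(s)+1)=\infty$, and $r(s)\to\infty$, $sr'(s)/r(s)\to0$ as $s\to\infty$. Choose $s_0\ge1$ such that $r(s)\ge1$ and $(sr(s))'\ge1$ for $s\ge s_0$. The left sides in (B) are at most $4C|x|^2r(|x|^2)$ for large $|x|$, and are bounded on compact sets. So (B) holds with $\Gamma(s)=C'(s+s_0)r(s+s_0)$ for large $C'$. The choice $r(s)=\log s$ covers (H2).

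\medskip
Let $C_x([0,1],\R^n)$ be the space of continuous paths starting at $x$, with the uniform norm $\|\cdot\|_\infty$. For $g\in C_0([0,1],\R^m)$, let $e(g)=\int_0^1|\dot g|^2dt$ if $g$ is absolutely continuous, and $e(g)=\infty$ otherwise.

\medskip
\noindent{\bf Theorem 2.2}\quad{\it Under (A) and (B), if $e(g)<\infty$, the equation
\begin{equation}\label{ode}
f_t=x_0+\int_0^tb(f_s)\,ds+\int_0^t\sigma(f_s)\dot g_s\,ds,\qquad 0\le t\le1,
\end{equation}
has exactly one solution, denoted by $F(g)$.}

\medskip
\noindent{\bf Proof.}\quad This is Osgood's argument. Let $\dot y=\beta+\alpha\dot g$ and $\xi=|y|^2+\rho$ with $\rho>0$. Suppose that $2\langle y,\beta\rangle$ and $\|\alpha\|^2$ are at most $\gamma(\xi)$, for some gauge $\gamma$. As $|y|^2\le\gamma(\xi)$, we get $\dot\xi\le\gamma(\xi)(1+2|\dot g|)$, whence
\begin{equation}\label{osgood}
\int_{\xi_0}^{\xi_t}\frac{ds}{\gamma(s)}\le1+2\int_0^1|\dot g_s|\,ds .
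\end{equation}
By Carath\'eodory's theorem [CL, Ch.~2], (\ref{ode}) has a solution $f$ which either exists on $[0,1]$ or is unbounded on its maximal interval. Inequality (\ref{osgood}) with $y=f$, $\rho=1$ and the gauge $\Gamma$ excludes the second case. If $y$ is the difference of two solutions, (\ref{osgood}) applies with the gauge of (A) until $|y|$ reaches $\delta$. Letting $\rho\to0$ gives $y=0$ up to that time, and hence on $[0,1]$.\qed

\section{Stochastic differential equations}

The following counterpart of (\ref{osgood}) is the only stochastic estimate that we need.

\medskip
\noindent{\bf Lemma 3.1}\quad{\it Let $\gamma$ be a gauge, $0<\ep\le1$ and $\rho>0$, and let $\tau$ be a stopping time bounded by a constant $T$. Let $Y$ be an It\^o process on $[0,\tau]$, with deterministic initial value and
\[
dY_t=\beta_t\,dt+\sqrt\ep\,\alpha_t\,dW_t .
\]
Put $\xi_t=|Y_t|^2+\rho$, and suppose that $2\langle Y_t,\beta_t\rangle\le\gamma(\xi_t)$ and $\|\alpha_t\|^2\le\gamma(\xi_t)$ for $t<\tau$. Then, for every $v>0$,
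\[
P(\xi_\tau\ge v)\le\exp\Big\{\frac1\ep\Big(4T-\int_{\xi_0}^v\frac{ds}{\gamma(s)}\Big)\Big\}.
\]}

\noindent{\bf Proof.}\quad The function $\psi(v)=\int_{\xi_0}^vds/\gamma(s)$ is $C^2$, increasing and concave on $]0,\infty[$. The drift of $\xi$ is $2\langle Y,\beta\rangle+\ep\|\alpha\|^2\le2\gamma(\xi)$. It\^o's formula therefore gives
\[
\psi(\xi_\tau)\le2T+N_T,\qquad N_t=2\sqrt\ep\int_0^{t\wedge\tau}\frac{\langle Y_s,\alpha_s\,dW_s\rangle}{\gamma(\xi_s)} .
\]
Since $|Y|^2\|\alpha\|^2\le\gamma(\xi)^2$, we have $\langle N\rangle_T\le4\ep T$. The process $\exp(N/\ep-\langle N\rangle/2\ep^2)$ is a supermartingale, so $E\,e^{N_T/\ep}\le e^{2T/\ep}$. Thus $E\,e^{\psi(\xi_\tau)/\ep}\le e^{4T/\ep}$, and Markov's inequality concludes the proof.\qed

\medskip
As the coefficients are continuous, (\ref{sde}) has a weak solution up to a lifetime $\zeta$, which is the limit of the exit times from large balls [IW, Ch.~IV, \S2].

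\medskip
\noindent{\bf Theorem 3.2}\quad{\it Under (B), every solution of (\ref{sde}) has $\zeta=\infty$ almost surely.}

\medskip
\noindent{\bf Proof.}\quad For $R>|x_0|$, let $\tau=T\wedge\inf\{t:|X_t|\ge R\}$. Lemma 3.1 with $Y=X$, $\ep=\rho=1$ and the gauge $\Gamma$ gives
\[
P(\zeta\le T)\le P(|X_\tau|\ge R)\le\exp\Big(4T-\int_{1+|x_0|^2}^{1+R^2}\frac{ds}{\Gamma(s)}\Big).
\]
Let $R\to\infty$, and then $T\to\infty$.\qed

\medskip
\noindent{\bf Theorem 3.3}\quad{\it Under (A), pathwise uniqueness holds for (\ref{sde}).}

\medskip
\noindent{\bf Proof.}\quad Let $X,X'$ be solutions driven by the same $W$, and let $Y=X-X'$. For $0<\eta\le\delta$ and $R>|x_0|$, put
\[
\theta=T\wedge\inf\{t:|X_t|\vee|X'_t|\ge R\},\qquad \tau=\theta\wedge\inf\{t:|Y_t|\ge\eta\}.
\]
Lemma 3.1 with $\ep=1$ gives, for every $\rho>0$,
\[
P\Big(\sup_{t\le\theta}|Y_t|\ge\eta\Big)\le P(\xi_\tau\ge\eta^2)\le\exp\Big(4T-\int_\rho^{\eta^2}\frac{ds}{\gamma(s)}\Big).
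\]
The right side tends to $0$ with $\rho$. Hence $X=X'$ on $[0,\theta]$ almost surely. As $T$ and $R$ are arbitrary, the two solutions have the same lifetime and coincide.\qed

\medskip
Weak existence and pathwise uniqueness imply strong existence, by the Yamada--Watanabe theorem [IW, Ch.~IV, \S1]. Conditions (A) and (B) persist when $\sigma$ is multiplied by a constant. Under these conditions, (\ref{sdeeps}) therefore has a unique global strong solution for each $\ep>0$.

\section{Statement of the large deviation principle}

For $f\in C_{x_0}([0,1],\R^d)$ define, with $\inf\emptyset=\infty$,
\[
I(f)=\inf\big\{\tfrac12e(g):\ e(g)<\infty,\ F(g)=f\big\}.
\]
(The expression $\frac12e(g)^2$ in [FZ] is a misprint for $\frac12e(g)$, as the case $b=0$, $\sigma=\mathrm{Id}$ shows.)

\medskip
\noindent{\bf Theorem 4.1}\quad{\it Assume (H1) and (H2), or more generally (A) and (B). Then the level sets $\{I\le a\}$, $a\ge0$, are compact, and
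\begin{enumerate}
\item[(i)] for every closed $S\subset C_{x_0}([0,1],\R^d)$,
\[
\limsup_{\ep\to0}\ep\log P(X^\ep\in S)\le-\inf_SI;
\]
\item[(ii)] for every open $G\subset C_{x_0}([0,1],\R^d)$,
\[
\liminf_{\ep\to0}\ep\log P(X^\ep\in G)\ge-\inf_GI.
\]
\end{enumerate}}

Put $Z^\ep=\sqrt\ep\,W$. The only result on large deviations that we use is Schilder's theorem [DZ, Theorem 5.2.3]. It says that the sets $K_a=\{g:\frac12e(g)\le a\}$ are compact in $C_0([0,1],\R^m)$, and that (i) and (ii) hold in that space for $Z^\ep$, with $\frac12e$ in place of $I$.

\section{Large deviations near a fixed control}

From now on (A) and (B) are in force.

\medskip
\noindent{\bf Proposition 5.1}\quad{\it Let $e(g)<\infty$ and $\eta,R>0$. There is an open ball $B=B(g,\eta,R)$ in $C_0([0,1],\R^m)$, centred at $g$, such that for all $0<\ep\le1$
\begin{equation}\label{key}
P\big(Z^\ep\in B,\ \|X^\ep-F(g)\|_\infty\ge\eta\big)\le e^{-R/\ep}.
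\end{equation}}

\noindent{\bf Proof.}\quad We may assume that $\eta\le\delta$. Write $f=F(g)$, $X=X^\ep$, $Z=Z^\ep$. Let $M$ be the maximum of $|b(x)|$ over $|x|\le\|f\|_\infty+\eta$, and consider the gauge $\gamma_1(s)=(2M+3)\gamma(2s)$. By (A), we can fix $\rho\in\,]0,1]$ such that
\begin{equation}\label{rho}
\int_\rho^{\eta^2/2}\frac{ds}{\gamma_1(s)}\ge R+4 .
\end{equation}
Since $t\mapsto\sigma(f_t)$ is continuous, there is a $C^1$ function $h:[0,1]\to\R^d\otimes\R^m$ with
\[
\sup_t\|h_t-\sigma(f_t)\|\le\rho,\qquad \int_0^1\|h_t-\sigma(f_t)\|\,|\dot g_t|\,dt\le\rho/2 .
\]
Define $U_t=\int_0^th_s\,dZ_s-\int_0^t\sigma(f_s)\dot g_s\,ds$. Integrating by parts,
\[
U_t=h_t(Z_t-g_t)-\int_0^t\dot h_s(Z_s-g_s)\,ds+\int_0^t(h_s-\sigma(f_s))\dot g_s\,ds .
\]
So there is an open ball $B$ centred at $g$, whose radius depends only on $h$ and $\rho$, such that almost surely
\begin{equation}\label{U}
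Z\in B\ \Longrightarrow\ \|U\|_\infty<\rho .
\end{equation}

Now let $Y=X-f-U$. By (\ref{sdeeps}) and (\ref{ode}), the terms containing $\dot g$ cancel:
\[
Y_0=0,\qquad dY=\beta\,dt+\sqrt\ep\,\alpha\,dW,\qquad \beta=b(X)-b(f),\quad\alpha=\sigma(X)-h .
\]
Put $\xi=|Y|^2+\rho$ and $\tau=1\wedge\inf\{t:\ |X_t-f_t|\ge\eta\ \text{ or }\ |U_t|\ge\rho\}$. On $[0,\tau]$ we have $|\beta|\le2M$, $2\rho\le\gamma(2\xi)$ and
\begin{equation}\label{D}
|X-f|^2\le2|Y|^2+2\rho^2\le2\xi .
\end{equation}
Hence, by (A), on this interval
\begin{align*}
2\langle Y,\beta\rangle&=2\langle X-f,\beta\rangle-2\langle U,\beta\rangle\le\gamma(2\xi)+4M\rho\le\gamma_1(\xi),\\
\|\alpha\|^2&\le2\|\sigma(X)-\sigma(f)\|^2+2\rho^2\le2\gamma(2\xi)+2\rho\le\gamma_1(\xi).
\end{align*}
Thus Lemma 3.1 applies with the gauge $\gamma_1$, $T=1$ and $\xi_0=\rho$.

On the event in (\ref{key}), $|U|$ never reaches $\rho$, by (\ref{U}). So $|X_\tau-f_\tau|=\eta$, and $\xi_\tau\ge\eta^2/2$ by (\ref{D}). By Lemma 3.1 and (\ref{rho}), this has probability at most $e^{-R/\ep}$.\qed

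\section{Large deviations: the general bounds}

\noindent{\bf Lemma 6.1}\quad{\it For every $a\ge0$, the restriction of $F$ to $K_a$ is continuous, and $\{I\le a\}$ is compact.}

\medskip
\noindent{\bf Proof.}\quad Let $g\in K_a$, $\eta>0$ and $B=B(g,\eta,a+1)$. Take any $g'\in K_a\cap B$, and let $B'=B(g',\eta,a+1)$. The open set $B\cap B'$ contains $g'$. Schilder's lower bound therefore gives, for small $\ep$,
\[
P(Z^\ep\in B\cap B')>2e^{-(a+1)/\ep}.
\]
By (\ref{key}), applied to $g$ and to $g'$, some sample path of $X^\ep$ is within $\eta$ of both $F(g)$ and $F(g')$. Hence $\|F(g)-F(g')\|_\infty<2\eta$, which proves continuity. It follows that $\{I\le a\}=\bigcap_{n\ge1}F(K_{a+1/n})$ is compact.\qed

\medskip
\noindent{\bf Proof of Theorem 4.1.}\quad It remains to prove the two bounds.

(i) We may assume that $S\ne\emptyset$ and $\inf_SI>0$. Let $0<a<\inf_SI$. For $g\in K_a$ we have $I(F(g))\le a$, so $F(g)$ is at a distance $\eta_g>0$ from $S$. Cover the compact set $K_a$ by finitely many of the balls $B(g,\eta_g,a)$, say $n$ of them, and call their union $O$. By (\ref{key}),
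\[
P(X^\ep\in S)\le n\,e^{-a/\ep}+P(Z^\ep\notin O).
\]
The complement of $O$ is closed, and $\frac12e>a$ there. Schilder's upper bound then gives $\limsup_{\ep\to0}\ep\log P(X^\ep\in S)\le-a$. Let $a\uparrow\inf_SI$.

(ii) Let $e(g)<\infty$ and $F(g)\in G$. Choose $\eta>0$ so that $G$ contains the open ball of radius $\eta$ about $F(g)$. Put $R=\frac12e(g)+1$ and $B=B(g,\eta,R)$. By (\ref{key}),
\[
P(X^\ep\in G)\ge P(Z^\ep\in B)-e^{-R/\ep}.
\]
Schilder's lower bound gives $\liminf_{\ep\to0}\ep\log P(Z^\ep\in B)\ge-\frac12e(g)>-R$. Hence $\liminf_{\ep\to0}\ep\log P(X^\ep\in G)\ge-\frac12e(g)$. Taking the supremum over all such $g$ completes the proof.\qed

\end{document}
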